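\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label={\textnormal{(\roman*)}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\w}[1]{\mathtt{#1}}

\title{The lengths of extremal overlap-free binary words, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A binary word is \emph{extremal overlap-free} if it has no overlap, but acquires one whenever a letter is inserted into it. Mol, Rampersad, and Shallit determined the lengths of these words with the help of an automatic theorem prover and several computer searches. We give a short, self-contained proof of their theorem that needs no computer.
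\end{abstract}

\section{Introduction}

Our terminology for words follows Lothaire~\cite{Lothaire}, and our alphabet is $\Sigma_2=\{\w0,\w1\}$. A \emph{square} is a nonempty word $yy$. An \emph{overlap of period $p$} is a word $yya$, where $|y|=p\geq 1$ and $a$ is the first letter of $y$. A word is \emph{overlap-free} if none of its factors is an overlap, and an overlap is \emph{minimal} if its proper factors are overlap-free. The study of these words goes back to Thue~\cite{Thue1912,Berstel1995}, who showed that two letters suffice to build overlap-free words of every length.

An \emph{extension} of $w$ is any word $w'aw''$ with $w=w'w''$ and $a\in\Sigma_2$; here $w'$ or $w''$ may be empty. An overlap-free word is \emph{extremal} if it has no overlap-free extension. This notion was introduced for square-free words by Grytczuk, Kordulewski, and Niewiadomski~\cite{GKN}, who found infinitely many ternary examples. The lengths of the ternary examples were then determined by Mol and Rampersad~\cite{MR}. For overlaps, Mol, Rampersad, and Shallit~\cite{MRS} proved the following.

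\begin{theorem}\label{main}
The set of lengths of extremal overlap-free binary words is
\[
\mathcal{N}=\{10,12\}\cup\{2k : k\geq 10\}\cup\{2^k+1 : k\geq 5\}\cup\{3\cdot 2^k+1 : k\geq 3\}.
\]
\end{theorem}

The proof in~\cite{MRS} uses the theorem prover \texttt{Walnut}~\cite{Walnut} for the main step of the even case. It uses further computations to handle insertions far from the ends of a word, to find base cases, and to exclude the short lengths. It also quotes the factorization theorem of Restivo and Salemi~\cite{RS} and Thue's classification of overlap-free squares.

We give a proof that relies on no computer calculation and no outside result. The \texttt{Walnut} step is replaced by an induction that passes from length $\ell$ to lengths $2\ell$ and $2\ell-3$. Insertions far from the ends are handled by a parity argument. A single structural statement, Corollary~\ref{Structure}, excludes both the missing odd lengths and the short lengths. The finite checks that remain are written out, and involve words of at most $18$ letters.

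Several ingredients come from earlier work. Lemma~\ref{Images} is essentially Thue's, and Lemma~\ref{Factorization} is a form of the Restivo--Salemi theorem. Lemma~\ref{Periods} also follows from the classification of overlap-free squares~\cite{Berstel1995,SS}. Keeping, deleting, or complementing the end letters of a Thue--Morse image, while tracking minimal overlaps, is the method Cassaigne~\cite{Cassaigne} used to count overlap-free words. From~\cite{MRS} we take the reduction of the even case to ``earmarked'' words (essentially our words with two ends of type~A), the use of the factor $\w{00100}$ in Lemma~\ref{Criterion}, and the form of the extremal words of odd length. Our words of length $2^k$ appear in work of Przybocki~\cite[Section~4]{Przybocki}.

The paper is arranged as follows. Section~\ref{Tools} sets up the tools. Sections~\ref{Even} and~\ref{Odd} treat the even and the odd lengths, and Section~\ref{Short} excludes the remaining lengths below $20$. We end with a question about other exponents.

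\section{Overlap-free words and the Thue--Morse morphism}\label{Tools}

The \emph{Thue--Morse morphism} $\mu$ sends $\w0$ to $\w{01}$ and $\w1$ to $\w{10}$. We write $\overline a$ for the complement of the letter $a$. Everything below respects complementation and reversal, so we often treat only the left end of a word, and only one of two complementary cases.

A word $w=w_1\cdots w_n$ has a \emph{double} at position $i$ if $w_i=w_{i+1}$. The double is \emph{inner} if $2\leq i\leq n-2$. Note that all doubles of a word $\mu(x)$ are at even positions.

\begin{lemma}\label{Parity}
If $w$ contains no overlap of length at most $7$, then the positions of its inner doubles all have the same parity.
\end{lemma}

\begin{proof}
Otherwise two consecutive inner doubles are at an odd distance $d$. If $d=1$, then $w$ contains $aaa$ for some letter $a$. If $d\geq 5$, then $w$ contains five alternating letters, which form an overlap. If $d=3$, then $w$ contains $aa\overline aaa$ with a letter on each side, and hence contains $aaa$ or the overlap $\overline aaa\overline aaa\overline a$.
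\end{proof}

\begin{definition}
The left end of $w$ is \emph{blocked} if both $\w0w$ and $\w1w$ contain overlaps. It is \emph{sealed} if $w$ has an inner double, and every insertion of a letter before the first inner double creates an overlap. It has \emph{type A} if $w$ begins with $\w{0010}$ or $\w{1101}$, and \emph{type B} if $w$ begins with $\w{011}$ or $\w{100}$. These terms apply to the right end by reading $w$ backwards.
\end{definition}

\begin{lemma}\label{TwoSealed}
An overlap-free word with two sealed ends is extremal.
\end{lemma}

\begin{proof}
An inner double lies in a factor $\overline aaa\overline a$, so inserting a letter in the middle of it creates $aaa$ or $\overline aa\overline aa\overline a$. Inserting a letter between two inner doubles makes their distance odd, and so creates an overlap by Lemma~\ref{Parity}. Every other insertion is before the first inner double or after the last.
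\end{proof}

\begin{lemma}\label{Sealed}
The left end of $w$ is sealed if
\begin{enumerate}
\item $w$ begins with $\w{00100110}$; or
\item $w$ begins with $\w{0110}$ and its left end is blocked.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the first inner double is preceded by $\w{001}$. The five extensions to consider begin with $\w{000}$, $\w{1001001}$, $\w{01010}$, $\w{001100110}$, and $\w{001000}$, each of which contains an overlap. In (ii), the extensions to consider are $\w0w$, $\w1w$, and a word beginning with $\w{0111}$.
\end{proof}

\begin{lemma}\label{Images}
The occurrences of overlaps in $\mu(x)$ are exactly those obtained by choosing an occurrence of an overlap $z$ in $x$ and removing the first or the last letter of $\mu(z)$.
\end{lemma}

\begin{proof}
If $z$ is an overlap of period $q$, then $\mu(z)$ has period $2q$ and length $4q+2$, so removing either end letter leaves an overlap.

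Conversely, suppose that an overlap of period $p$ occupies positions $i$ to $i+2p$ of $\mu(x)$. The letters at $i$ and $i+p$ are equal. If $p$ were odd, there would be a double at some $j$ with $i\leq j<i+p$, and another at $j+p$, which is impossible in $\mu(x)$. So $p$ is even. The overlap covers all but one end letter of $\mu(z)$, for some factor $z$ of $x$ of length $p+1$. The letters at $i,i+2,\ldots,i+2p$ spell $z$ or its complement, so $z$ is an overlap of period $p/2$.
\end{proof}

\begin{definition}
Let $|x|\geq 2$. A word is \emph{derived} from $x$ if it is obtained from $\mu(x)$ by choosing, at each end, to \emph{keep}, \emph{delete}, or \emph{flip} (that is, complement) the end letter. A flip is allowed only if that end of $x$ has type~A.
\end{definition}

\begin{lemma}\label{Criterion}
A word $w$ derived from $x$ is overlap-free if and only if either $x$ is overlap-free, or $x$ is a minimal overlap and neither end is kept.
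\end{lemma}

\begin{proof}
We first show that no overlap in $w$ contains a flipped letter. Say that $x$ begins with $\w{1101}$ and the left end is flipped, so that $w$ begins with $\w{0010011}$. Suppose that a prefix of $w$ is an overlap of period $p$. These seven letters rule out $p\leq 4$. Hence $\w{00100}$ occurs again at positions $p+1$ to $p+5$. As $p+5<2p+1\leq|w|$, this occurrence avoids both end letters of $w$, and so lies in $\mu(x)$. But $\w{00100}$ has two doubles at an odd distance, a contradiction.

Thus, in deciding whether $w$ is overlap-free, we may treat flips as deletions. By Lemma~\ref{Images}, the word $w$ is then overlap-free exactly when, for every occurrence of an overlap $z$ in $x$, both end letters of $\mu(z)$ are deleted. This is the stated condition.
\end{proof}

\begin{lemma}\label{Factorization}
Every overlap-free word $w$ with $|w|\geq 7$ is derived from some word $x$ with $|x|\geq 4$.
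\end{lemma}

\begin{proof}
By Lemma~\ref{Parity}, we can cut $w$ into blocks of length two, allowing a single letter at either end, so that no inner double is a block. There are at least four blocks, and all but the first and last are $\w{01}$ or $\w{10}$. So $w$ arises from some $\mu(x)$ by keeping, deleting, or flipping the end letters. It remains to check that any flip is allowed. If the first block is $\w{00}$, then avoiding $\w{000}$, $\w{01010}$, and $\w{0010010}$ forces $w$ to begin with $\w{00\,10\,01\,1}$. Hence $x$ begins with $\w{1101}$.
\end{proof}

\begin{corollary}\label{Structure}
Every extremal overlap-free word $w$ with $|w|\geq 7$ is derived from a word $x$ with $|x|\geq 4$ such that either
\begin{enumerate}
\item $x$ is overlap-free and neither end is deleted; or
\item $x$ is a minimal overlap and neither end is kept.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemmas~\ref{Factorization} and~\ref{Criterion}. If $x$ were overlap-free and an end were deleted, then keeping that end instead would give an overlap-free extension of $w$.
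\end{proof}

\section{Extremal overlap-free words of even length}\label{Even}

In this section, we construct an extremal word of every even length in $\mathcal N$. We use the following three rules, valid for $|x|\geq 5$, together with their complements and reversals.
\[
\begin{array}{l|l|l}
x\text{ begins with} & \text{operation} & \text{the derived word begins with}\\ \hline
\w{01} & \text{keep} & \w{0110}\quad\text{(type B)}\\
\w{011}\quad\text{(type B)} & \text{delete} & \w{11010}\quad\text{(type A)}\\
\w{1101}\quad\text{(type A)} & \text{flip} & \w{00100110}\quad\text{(type A, and sealed)}
\end{array}
\]
By Lemma~\ref{Criterion}, every word derived from an overlap-free word is overlap-free.

\begin{lemma}\label{AB}
For every $\ell\geq 6$, there is an overlap-free word of length $\ell$ whose left end has type A and whose right end has type B.
\end{lemma}

\begin{proof}
For $\ell=6,7,8,10$, take $\w{001001}$, $\w{0010110}$, $\w{00100110}$, and $\w{0010011001}$. Now let $x$ be such a word, of length $\ell\geq 6$. Flipping the left end of $\mu(x)$ and keeping the right end gives such a word of length $2\ell$.

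Next, let $x'$ be $x$ without its first letter, so that $x'$ begins with $\w{01}$ or $\w{10}$. Keep the left end of $\mu(x')$, delete the right end, and reverse the result. This gives such a word of length $2\ell-3$.

Every integer greater than $6$, other than $7$, $8$, and $10$, equals $2\ell$ or $2\ell-3$ for some smaller $\ell\geq 6$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{AA}
Suppose that $m\in\{5,6\}$, or that $m\geq 10$ is not a power of two. Then there is an overlap-free word of length $m$ with two ends of type A.
\end{lemma}

\begin{proof}
Take $x$ from Lemma~\ref{AB}, flip the left end of $\mu(x)$, and delete the right end. This settles every odd $m\geq 11$. For $m=5$, take $\w{11011}$. For $m=6,14,18$, remove both end letters from $\mu^2(\w{01})$, $\mu^2(\w{0110})$, and $\mu^2(\w{01001})$, respectively. Finally, if $x$ is a solution of length $m$, then flipping both ends of $\mu(x)$ gives a solution of length $2m$. Repeated doubling reaches all remaining values of $m$.
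\end{proof}

\begin{proposition}\label{EvenLengths}
For every even $n\in\mathcal N$, there is an extremal overlap-free binary word of length $n$.
\end{proposition}

\begin{proof}
If $n$ is not a power of two, take $x$ of length $n/2$ from Lemma~\ref{AA}, and flip both ends of $\mu(x)$. The result is overlap-free with two sealed ends, so it is extremal by Lemma~\ref{TwoSealed}.

Otherwise $n=2^{k+3}$ with $k\geq 2$. The word $s=\w{00110011}$ is overlap-free, and both of its ends are blocked. Applying $\mu$ preserves a blocked end: if $ax$ contains an overlap, then so does $\overline a\mu(x)$, by Lemma~\ref{Images}. Thus $\mu^k(s)$ is an overlap-free word of length $n$ with two blocked ends. It begins and ends with words from $\{\w{0110},\w{1001}\}$, so it is extremal by Lemmas~\ref{Sealed} and~\ref{TwoSealed}.
\end{proof}

\section{Extremal overlap-free words of odd length}\label{Odd}

In this section, we show that the extremal words of odd length come from minimal overlaps. Let
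\[
\mathcal P=\{2^k : k\geq 0\}\cup\{3\cdot 2^k : k\geq 0\}.
\]
The odd members of $\mathcal N$ are the numbers $4p+1$ with $p\in\mathcal P$ and $p\geq 5$, or equivalently, the numbers $8p+1$ with $p\in\mathcal P$ and $p\geq 3$.

\begin{lemma}\label{Periods}
If $z$ is a minimal overlap of period $p$, then $p\in\mathcal P$.
\end{lemma}

\begin{proof}
We use induction on $p$. Since $1,2,3,4\in\mathcal P$, assume that $p\geq 5$, and write $z=yya$. Every factor of $y^4$ of length at most $7$ is a proper factor of $z$, so Lemma~\ref{Parity} applies to $y^4$. As $z$ occurs in $y^4$ away from both ends, the positions of all doubles of $z$ have the same parity. Hence $z$ is obtained from some $\mu(x)$ by removing one end letter. By Lemma~\ref{Images}, the word $x$ is an overlap of period $p/2$. It is minimal, since a shorter overlap in $x$ would give a shorter overlap in $z$. So $p/2\in\mathcal P$, and hence $p\in\mathcal P$.
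\end{proof}

\begin{lemma}\label{OddConstruction}
For every $p\in\mathcal P$ with $p\geq 3$, there is an extremal overlap-free binary word of length $8p+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Images}, if $z$ is a minimal overlap, then so is $\mu(z)$ with either end letter removed. Let $y$ be the word of length $p$ among
\[
\w{011},\qquad \mu^k(\w0)\ \ (k\geq 2),\qquad \mu^k(\w{010})\ \ (k\geq 1).
\]
Since $\w{0110110}$, $\w{000}$, and $\w{0100100}$ are minimal overlaps, so is $yy\w0$. Note that $y$ begins with $\w{011}$, and ends with $\w{110}$, $\w{001}$, or $\w{11}$.

Let $x$ be $\mu(yy\w0)$ without its first letter. Then $x$ is a minimal overlap of length $4p+1$ beginning with $\w{1101}$. Derive $w$ from $x$ by flipping the left end and deleting the right end. Then $|w|=8p+1$, the word $w$ is overlap-free by Lemma~\ref{Criterion}, and its left end is sealed by Lemma~\ref{Sealed}. It remains to show that its right end is sealed.

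The word $w$ ends with $\mu^2(y)\w{011}$. The extension $w\w0$ is derived from $x$ with the right end kept, so it contains an overlap by Lemma~\ref{Criterion}. We consider the other insertions after the last inner double.

\textbf{Case I:} $y$ ends with $\w0$. The last inner double is $\w{00}$, and it is followed by $\w{11}$. An insertion turns this suffix into $\w{110}$, $\w{011}$, $\w{111}$, or $\w{101}$. The first gives $w\w0$, and the next two create $\w{000}$ or $\w{111}$. The last gives a word ending with
\[
\mu^2(\w{110})\w{0101}=\w{100}\,\underline{\w{110010\,110010\,1}},
\]
where we have underlined an overlap.

\textbf{Case II:} $y$ ends with $\w1$. The last inner double is $\w{00}$, preceded by $\w1$ and followed by $\w{1011}$. An insertion turns this suffix into $\w{10110}$, $\w{01011}$, $\w{10111}$, $\w{10101}$, $\w{10011}$, or $\w{11011}$. The first gives $w\w0$, and the next four create $\w{000}$, $\w{111}$, $\w{10101}$, and $\w{1001001}$, respectively. The last gives a word ending with one of
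\[
\mu^2(\w{001})\w{1011}=\w{01}\,\underline{\w{100110\,100110\,1}}\,\w1,
\qquad
\mu^2(\w{11})\w{1011}=\underline{\w{1001\,1001\,1}}\,\w{011}.
\]

So the right end is sealed, and $w$ is extremal by Lemma~\ref{TwoSealed}.
\end{proof}

\begin{remark}
For $p\geq 4$, these are the words constructed in~\cite{MRS}. For $p=3$, the June 2020 preprint version of that paper in effect takes $y=\w{010}$, which gives a word beginning with the overlap $\w{0010010}$. This is why we take $y=\w{011}$ for length $25$.
\end{remark}

\begin{proposition}\label{OddLengths}
An odd number $n>20$ is the length of an extremal overlap-free binary word if and only if $n\in\mathcal N$.
\end{proposition}

\begin{proof}
$(\Leftarrow)$ This is Lemma~\ref{OddConstruction}.

$(\Rightarrow)$ Apply Corollary~\ref{Structure} to an extremal word of length $n$. Since $n$ is odd, exactly one end is deleted. So $x$ is a minimal overlap, say of period $p$, and $n=2|x|-1=4p+1$. Here $p\geq 5$, and $p\in\mathcal P$ by Lemma~\ref{Periods}.
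\end{proof}

\section{Short extremal overlap-free words}\label{Short}

In this section, we exclude the remaining lengths. Corollary~\ref{Structure} reduces this to a question about words of at most nine letters.

\begin{lemma}\label{Nine}
Let $x$ be overlap-free, with $|x|\leq 9$.
\begin{enumerate}
\item If the left end of $x$ is blocked, then up to complementation, either $x$ begins with $\w{001001}$ or $x=\w{00110011}$.
\item If both ends of $x$ have type A, then $|x|\in\{5,6\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The overlaps in $\w0x$ and $\w1x$ must be prefixes, so $x$ begins with two different squares. The overlap-free squares of length at most $8$ that begin with $\w0$ are
\[
\w{00},\quad \w{0101},\quad \w{001001},\quad \w{010010},\quad \w{011011},\quad \w{00110011},\quad \w{01100110}.
\]
Only $\w{001001}$ and $\w{00110011}$ have a shorter square as a prefix, and the right end of the latter is blocked.

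(ii) Say that $x$ begins with $\w{1101}$. Appending one letter at a time, we see that $x$ is a prefix of $\w{110100101}$, $\w{110100110}$, $\w{110110010}$, or $\w{110110011}$. The only such prefixes ending with $\w{0100}$ or $\w{1011}$ are $\w{110100}$ and $\w{11011}$.
\end{proof}

\begin{proposition}\label{ShortLengths}
If $w$ is an extremal overlap-free binary word with $|w|<20$, then $|w|\in\{10,12\}$.
\end{proposition}

\begin{proof}
We first note that none of the following four words is extremal. The inserted letter is underlined.
\[
\begin{array}{l|l}
\text{word} & \text{overlap-free extension}\\ \hline
u_1=\w{00110011} & \w{0\underline{1}0110011}\\
u_2=\w{0010011010011} & \w{001001101001\underline{0}1}\\
u_3=\w{0010110100101101} & \w{0010\underline{0}110100101101}\\
u_4=\w{0101101001011010} & \w{010\underline{0}1101001011010}
\end{array}
\]
Indeed, the first extension and the word $\w{110110011}$ are both derived from $\w{00101}$. The other three extensions are factors of $\w{001001101001011010}$, which is derived from $\w{110110011}$. So all four are overlap-free by Lemma~\ref{Criterion}.

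We work up to complementation and reversal. If $|w|\leq 6$, then $w=\w{001001}$ by Lemma~\ref{Nine}(i), but then $w\w1$ is overlap-free. So $|w|\geq 7$, and $w$ is derived from a word $x$ as in Corollary~\ref{Structure}, with $4\leq|x|\leq 10$.

\textbf{Case I:} $x$ is overlap-free and neither end is deleted. Then $|w|=2|x|$, so $|x|\leq 9$. A flipped end of $x$ has type A. A kept end of $x$ is blocked: if the left end were kept and $ax$ were overlap-free, then the extension $\overline aw$, being derived from $ax$, would be overlap-free. By Lemma~\ref{Nine}(i), either $x=\w{00110011}$ or both ends of $x$ have type A. In the first case $w=\mu(x)=u_4$, which is impossible. In the second case $|w|\in\{10,12\}$ by Lemma~\ref{Nine}(ii).

\textbf{Case II:} $x$ is a minimal overlap and neither end is kept. Then $x$ has period $2$, $3$, or $4$, so it is one of
\[
\w{10101},\quad \w{1001001},\quad \w{1101101},\quad \w{100110011}.
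\]
The only end of type A here is the left end of $\w{1101101}$, and flipping it gives $w=u_2$. Otherwise both ends are deleted, and then $w=u_1$, or $w=u_3$, or $|x|=7$ and $|w|=12$. Only the last of these is possible.
\end{proof}

Theorem~\ref{main} now follows from Propositions~\ref{EvenLengths}, \ref{OddLengths}, and~\ref{ShortLengths}.

\section{Conclusion}

We have determined the lengths of extremal overlap-free binary words using only the parity of their doubles and three operations on the ends of a Thue--Morse image. Mol, Rampersad, and Shallit~\cite{MRS} also prove a separate result, which we have not treated: extremal $\beta$-free binary words of unbounded length exist whenever $2^+\leq\beta\leq 8/3$. For $\beta>7/3$, their proof uses morphisms verified by computer. Our method does not carry over, since Lemma~\ref{Parity} has no analogue once $\w{1001001}$ is permitted.

\begin{problem}
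Find a proof by hand that there are arbitrarily long extremal $\beta$-free binary words for every $\beta$ with $7/3<\beta\leq 8/3$.
\end{problem}

\end{document}
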